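\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Floquet discriminant criteria\\ for Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a third-order periodic spectral problem with generalized Hamiltonian symmetry, Bronski, Hur and Marangell showed that the position of the trace of the monodromy matrix relative to a deltoid decides how many Floquet multipliers lie on the unit circle. We prove this by conjugating one product and differentiating one quartic. The same conjugation proves their fourth-order criterion without a Cayley transform. We also give short proofs of their results on bifurcation from the imaginary axis, with no use of Weierstrass preparation or WKB approximation.
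\end{abstract}

\tableofcontents

\section{Introduction}

Linearizing a Hamiltonian PDE about a periodic traveling wave leads to a spectral problem $\lambda v=\mathcal{J}\mathcal{L}v$ with periodic coefficients. Bronski, Hur and Marangell \cite{BHM} describe its spectrum on and near the imaginary axis through the invariants of the monodromy matrix. Our purpose is to give a simpler proof of their principal result, the deltoid criterion of Theorem~\ref{thm:spec3}. We then treat its companions, Theorems~\ref{thm:spec4}--\ref{thm:asym}. The theorems are numbered as in \cite{BHM}. The statements are theirs, and only the proofs are at issue here.

Write the problem as a system
\begin{equation}\label{eqn:A}
\mathbf{v}_x=\mathbf{A}(x,\lambda)\mathbf{v},
\end{equation}
where the $n\times n$ matrix $\mathbf{A}$ is continuous, $T$-periodic in $x$, and holomorphic in $\lambda\in\mathbb{C}$. (Holomorphy is tacit in \cite{BHM}, where it is needed to pass from real to imaginary $\lambda$.) \emph{Generalized Hamiltonian symmetry} consists of two conditions:
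\begin{itemize}
\item[(A1)] The entries of $\mathbf{A}(x,\lambda)$ are real whenever $\lambda$ is.
\item[(A2)] There is a matrix $\mathbf{B}(\lambda)$, constant in $x$ and invertible for all but finitely many $\lambda$, with $\mathbf{A}^\top(x,\lambda)\mathbf{B}(\lambda)+\mathbf{B}(\lambda)\mathbf{A}(x,-\lambda)=0$.
\end{itemize}
Let $\mathbf{V}(x,\lambda)$ be the fundamental matrix of \eqref{eqn:A} with $\mathbf{V}(0,\lambda)=\mathbf{I}$, and put
\[
\mathbf{M}(\lambda)=\mathbf{V}(T,\lambda),\qquad p(\mu,\lambda)=\det(\mathbf{M}(\lambda)-\mu\mathbf{I}).
\]
The roots $\mu_1,\dots,\mu_n$ of $p(\cdot,\lambda)$ are the \emph{multipliers}. They are always listed with multiplicity, and $e_k(\lambda)$ is their $k$-th elementary symmetric function. We use the standard Floquet description of the $L^2(\mathbb{R})$ essential spectrum, as \cite{BHM} does. The spectrum consists of those $\lambda$ that have a multiplier on the unit circle, and $\lambda$ has \emph{algebraic multiplicity} $m$ if the multipliers on the circle are simple and $m$ in number.

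\begin{lemma}[Generalized Hamiltonian symmetry]\label{lem:symm}
Assume {\rm (A1)} and {\rm (A2)}. The multipliers at $-\lambda$ are the reciprocals of those at $\lambda$, and the multipliers at $\overline\lambda$ are the conjugates of those at $\lambda$. If also $\tr\mathbf{A}=0$, then $\mu_1\cdots\mu_n=1$ and $e_{n-k}(\lambda)=e_k(-\lambda)$, which equals $\overline{e_k(\lambda)}$ for $\lambda\in i\mathbb{R}$.
\end{lemma}

\begin{proof}
By (A2), $\mathbf{V}^\top(x,\lambda)\mathbf{B}(\lambda)\mathbf{V}(x,-\lambda)$ has zero $x$-derivative, so $\mathbf{M}^\top(\lambda)\mathbf{B}(\lambda)\mathbf{M}(-\lambda)=\mathbf{B}(\lambda)$. Thus $\mathbf{M}(-\lambda)$ and $\mathbf{M}(\lambda)^{-1}$ have the same characteristic polynomial wherever $\mathbf{B}(\lambda)$ is invertible, and hence everywhere by continuity. By (A1) and Schwarz reflection, $\mathbf{M}(\overline\lambda)=\overline{\mathbf{M}(\lambda)}$. If $\tr\mathbf{A}=0$, Liouville's formula gives $e_n=1$, and the $k$-th elementary symmetric function of the reciprocals is $e_{n-k}/e_n=e_{n-k}$.
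\end{proof}

\subsection{Spectrum on the imaginary axis}\label{sec:axis}

Call a list $\mu_1,\dots,\mu_n$ \emph{symmetric} if its product is $1$ and the reflection $\mu\mapsto1/\overline\mu$ only reorders it. By Lemma~\ref{lem:symm}, the multipliers form a symmetric list when $\tr\mathbf{A}=0$ and $\lambda\in i\mathbb{R}$.

Let $r$ be the number of entries of a symmetric list with $|\mu_j|>1$. The reflection pairs them with $r$ entries inside the unit circle and fixes the other $n-2r$, which lie on the circle. In other words,
\begin{equation}\label{eqn:sigma}
\overline{\mu_j}=1/\mu_{\sigma(j)},\qquad\text{where $\sigma$ is a product of $r$ disjoint transpositions}.
\end{equation}
Now conjugate the alternating product $W=\prod_{j<k}(\mu_j-\mu_k)$:
\begin{equation}\label{eqn:W}
\overline W=(-1)^r\prod_{j<k}\Big(\frac1{\mu_j}-\frac1{\mu_k}\Big)
=(-1)^r\prod_{j<k}\frac{\mu_k-\mu_j}{\mu_j\mu_k}=(-1)^{r+n(n-1)/2}\,W.
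\end{equation}
The discriminant of $\prod_j(\mu-\mu_j)$ is $W^2$, and therefore
\begin{equation}\label{eqn:sign}
\disc=(-1)^{r+n(n-1)/2}\,|W|^2.
\end{equation}
For $n=2$ this is the familiar test by the sign of $(\tr\mathbf{M})^2-4$.

The sign rule \eqref{eqn:sign} is known. For $n=3$ it underlies Goldman's classification of $\operatorname{SU}(2,1)$ by the trace and the deltoid \cite[Theorem~6.2.4]{Goldman}, which Gongopadhyay, Parker and Parsad \cite{GPP} extended to $\operatorname{SU}(p,q)$. The shortest earlier proof that we know for third-order operators is due to Badanin and Korotyaev \cite[Lemmas~2.2 and~2.3]{BK3}, who also use the conserved form of Lemma~\ref{lem:symm}. They set $\mu_j=e^{ik_j}$, rewrite the discriminant as a product of squared sines, and examine real and nonreal $k_j$ separately. Their lemmas do not describe the region in the trace plane. Uchimura \cite[Theorem~2.9 and Corollary~2.10]{Uchimura} obtains the rule for general $n$ from a Cayley transform and the Vandermonde determinant of the reciprocals. He identifies the region $r=0$ by citing a diffeomorphism with a simplex. The proof in \cite{BHM} follows the roots as the trace varies.

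The computation \eqref{eqn:W} adapts to the circle the classical proof of Brill's rule for the sign of a real discriminant. It needs no parametrization, change of variable or deformation, and it covers every $n$ and $r$ at once. For $n=3$, a single derivative, \eqref{eqn:ray} below, will then identify the inside and the outside of the deltoid, without the Jordan curve theorem. The earlier third-order arguments are not long, and what we gain there is the removal of these auxiliary steps. For $n=4$, the details of the count are omitted in \cite{BHM}, and the same conjugation supplies them.

\subsection{Bifurcation of the spectrum away from the imaginary axis}\label{sec:bif}

We say that the spectrum \emph{bifurcates} at $\lambda_0\in i\mathbb{R}$ if $\lambda_0$ is a limit of points of the spectrum that are off the axis. This includes the transversal bifurcations of \cite{BHM}, studied earlier for second-order equations by Marangell and Miller \cite{MM}. The \emph{bifurcation index} is
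\begin{equation}\label{def:Phi}
\varPhi_n(\lambda)=\prod_{j=1}^n p_\lambda(\mu_j,\lambda).
\end{equation}
Up to sign it is the resultant of $p$ and $p_\lambda$ in $\mu$, so it is an entire function.

We use the standard principle that a simple eigenvalue cannot leave an axis of symmetry (see, for instance, \cite{BHS}), in the following form. Assume (A1) and (A2). Let $\lambda_k\to\lambda_0\in i\mathbb{R}$ with $\re\lambda_k\neq0$, and let $u_k\to\mu_0$, where $u_k$ is a multiplier at $\lambda_k$ and $|u_k|=1$. By Lemma~\ref{lem:symm}, $p(u_k,\cdot)$ vanishes at the two distinct points $\lambda_k$ and $-\overline{\lambda_k}$. So $p_\lambda(u_k,\cdot)$ has mean zero on the segment joining them, and in the limit
\begin{equation}\label{eqn:double}
p(\mu_0,\lambda_0)=p_\lambda(\mu_0,\lambda_0)=0.
\end{equation}

\subsection{Main results}

For $z\in\mathbb{C}$, put
\[
\delta(z)=|z|^4-8\re(z^3)+18|z|^2-27,
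\]
and let $\varGamma=\{2u+u^{-2}:|u|=1\}$ be the deltoid. Its cusps are the points $3u$ with $u^3=1$. The \emph{inside} of $\varGamma$ is the component of $\mathbb{C}\setminus\varGamma$ containing $0$, and the \emph{outside} is the unbounded component.

\begin{theorem}[Spectrum on the imaginary axis for third-order equations]\label{thm:spec3}
Let $n=3$, and assume {\rm (A1)}, {\rm (A2)} and $\tr\mathbf{A}=0$. For $\lambda\in i\mathbb{R}$, put $f=\tr\mathbf{M}(\lambda)$ and $\Delta_3(\lambda)=\delta(f)$. Then one or three multipliers lie on the unit circle. More precisely:
\begin{itemize}
\item $\Delta_3<0$ if and only if $f$ is inside $\varGamma$. In this case the multipliers are distinct and on the circle, so $\lambda$ has algebraic multiplicity three.
\item $\Delta_3>0$ if and only if $f$ is outside $\varGamma$. In this case one multiplier is on the circle. The other two lie on opposite sides of it and have the same argument.
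\item $\Delta_3=0$ if and only if $f\in\varGamma$. In this case all multipliers are on the circle. One is double and one is simple, except at a cusp $f=3u$, where $u$ is a triple multiplier.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:symm}, the multipliers are the roots of $q_f$, where
\[
q_z(\mu)=\mu^3-z\mu^2+\overline z\mu-1.
\]
For every $z\in\mathbb{C}$ the roots of $q_z$ form a symmetric list, since $q_z(\mu)=-\mu^3\,\overline{q_z(1/\overline\mu)}$. The discriminant of $\mu^3-a\mu^2+b\mu-1$ is $a^2b^2-4a^3-4b^3+18ab-27$, so \eqref{eqn:sign} reads
\[
\delta(z)=-(-1)^r|W|^2,\qquad r\in\{0,1\}.
\]
If $r=1$, the roots are a pair $\mu,1/\overline\mu$ off the circle and a point on it. They are distinct, so $\delta(z)>0$. If $r=0$, all roots are on the circle and $\delta(z)\leq0$, with equality exactly when two coincide.

Thus $\delta(z)=0$ if and only if the roots are $u,u,u^{-2}$ for some $|u|=1$. Because $(\mu-u)^2(\mu-u^{-2})=q_{2u+u^{-2}}(\mu)$, this says that $z\in\varGamma$. The root is triple exactly when $u^3=1$, that is, at a cusp.

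Finally, $\delta$ increases from $-27$ to $+\infty$ along each ray from the origin, because
\begin{equation}\label{eqn:ray}
\frac{d}{d\rho}\,\delta(\rho e^{i\varphi})=4\rho\,(\rho^2-6\rho\cos3\varphi+9)\geq4\rho(\rho-3)^2 .
\end{equation}
So $\{\delta<0\}$ is bounded and star-shaped about $0$. The set $\{\delta>0\}$ contains the exterior of a large disk, and each of its points is joined to that exterior by a ray within the set. These two connected open sets partition $\mathbb{C}\setminus\varGamma$, so they are its inside and its outside.
\end{proof}

For $n=4$, write $f=f_1+if_2=\tr\mathbf{M}$ and $f_3=e_2=\frac12((\tr\mathbf{M})^2-\tr\mathbf{M}^2)$. If $\tr\mathbf{A}=0$ and $\lambda\in i\mathbb{R}$, Lemma~\ref{lem:symm} shows that $f_3$ is real and that
\[
p=\mu^4-f\mu^3+f_3\mu^2-\overline f\mu+1.
\]
Put $a=p(-1,\lambda)=2+2f_1+f_3$, and define
\begin{align*}
\Delta_4&=\disc_\mu p,\\
P_4&=-16\,\big[3f_2^2+a(6-f_3)\big],\\
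D_4&=-256\,\big[3f_2^4+2af_2^2(6-f_3)+a^2(|f|^2-4f_3+8)\big].
\end{align*}
These are the three polynomials of \cite{BHM}; they are expanded for comparison in Section~\ref{sec:4}.

\begin{theorem}[Spectrum on the imaginary axis for fourth-order equations]\label{thm:spec4}
Let $n=4$, and assume {\rm (A1)}, {\rm (A2)} and $\tr\mathbf{A}=0$. For $\lambda\in i\mathbb{R}$, the number of multipliers on the unit circle is zero, two or four. The algebraic multiplicity of $\lambda$ is
\begin{itemize}
\item four if $\Delta_4>0$, $P_4<0$ and $D_4<0$;
\item two if $\Delta_4<0$;
\item zero if $\Delta_4>0$ and at least one of $P_4$, $D_4$ is positive.
\end{itemize}
\end{theorem}

\begin{proof}
There are $4-2r$ multipliers on the circle, and $\Delta_4=(-1)^r|W|^2$ by \eqref{eqn:sign}. So the multipliers are simple when $\Delta_4\neq0$, and $\Delta_4<0$ forces $r=1$. When $\Delta_4>0$ we must distinguish $r=0$ from $r=2$.

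Split the indices into two pairs, say $\{1,2\}$ and $\{3,4\}$. Using $\mu_1\mu_2\mu_3\mu_4=1$, set
\[
X=(\mu_1\mu_2-1)(1+\mu_3)(1+\mu_4)=\mu_1\mu_2-\mu_3\mu_4+(\mu_3^{-1}-\mu_3)+(\mu_4^{-1}-\mu_4),
\]
and let $Y$ be the same expression with the two pairs exchanged. The second form gives $X+Y=\overline f-f=-2if_2$. The first gives $XY=a(2-y)$, where $y=\mu_1\mu_2+\mu_3\mu_4$. Hence
\[
w:=-\tfrac14(X-Y)^2=f_2^2+a(2-y).
\]
The three splittings give numbers $y_k$ and $w_k$, $k=1,2,3$. Since $\sum y_k=e_2=f_3$ and $\sum_{k<l}y_ky_l=e_1e_3-4e_4=|f|^2-4$, we have
\[
P_4=-16(w_1+w_2+w_3),\qquad D_4=-256(w_1w_2+w_1w_3+w_2w_3).
\]

Inverting all the multipliers changes the signs of $X$ and $Y$, as the second form shows. Now apply \eqref{eqn:sigma}. If $\sigma$ preserves each pair, then $\overline X=-X$ and $\overline Y=-Y$, so $w\geq0$. If $\sigma$ exchanges the pairs, then $\overline X=-Y$, so $X-Y$ is real and $w\leq0$.

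If $r=0$, then every $w_k\geq0$, so neither $P_4$ nor $D_4$ is positive. If $r=2$, then $\sigma$ preserves the pairs of one splitting and exchanges those of the other two, say $w_1\geq0\geq w_2,w_3$. In that case $P_4<0$ means $w_1>-(w_2+w_3)$, whence
\[
w_1(w_2+w_3)+w_2w_3\leq-(w_2+w_3)^2+w_2w_3\leq0.
\]
So $P_4$ and $D_4$ are not both negative.
\end{proof}

\begin{remark*}
Up to a constant factor, the $w_k$ are the roots of Euler's resolvent cubic for the Cayley transform of $p$, which is where the idea comes from. Written in terms of the multipliers, they involve no division by $a$. A multiplier at $-1$, which the Cayley transform sends to infinity, therefore needs no separate treatment.
\end{remark*}

We turn to bifurcation. From now on $f(\lambda)=\tr\mathbf{M}(\lambda)$ for all complex $\lambda$.

\begin{theorem}[Spectrum away from the imaginary axis for third-order equations]\label{thm:bifur3}
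Under the hypotheses of Theorem~\ref{thm:spec3},
\[
\varPhi_3(\lambda)=f'(\lambda)^3+f'(-\lambda)^3+f(\lambda)f'(\lambda)f'(-\lambda)^2+f(-\lambda)f'(\lambda)^2f'(-\lambda),
\]
and $\varPhi_3$ vanishes wherever the spectrum bifurcates. Conversely, let $\lambda_0\in i\mathbb{R}$ satisfy
\begin{equation}\label{eqn:suff}
\varPhi_3(\lambda_0)=0,\qquad\Delta_3(\lambda_0)\neq0,\qquad f'(-\lambda_0)f''(\lambda_0)+f'(\lambda_0)f''(-\lambda_0)\neq0.
\end{equation}
Then near $\lambda_0$ the spectrum consists of the imaginary axis and an analytic arc crossing it at a right angle. On both, a multiplier $\mu$ on the unit circle obeys
\[
\lambda-\lambda_0=\pm\alpha\sqrt{\mu-\mu_0}+o(|\mu-\mu_0|^{1/2}),\qquad\alpha\neq0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:symm}, $p=-\mu^3+f(\lambda)\mu^2-f(-\lambda)\mu+1$, so $p_\lambda=\mu\,(f'(\lambda)\mu+f'(-\lambda))$. Multiplying out \eqref{def:Phi} gives the formula for $\varPhi_3$, and \eqref{eqn:double} gives the necessity.

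Assume \eqref{eqn:suff} and put $b=f'(\lambda_0)$. Then $f'(-\lambda_0)=\overline b$, and the last condition forces $b\neq0$. The only nonzero root of $p_\lambda(\cdot,\lambda_0)$ is $\mu_0=-\overline b/b$, which lies on the circle. The first two conditions say that $\mu_0$ is a simple multiplier, so it extends to a holomorphic multiplier $\mu(\lambda)$. At $\lambda_0$, implicit differentiation gives $\mu'=0$ and
\[
\mu''=-\frac{p_{\lambda\lambda}}{p_\mu}=\frac{\mu_0}{b\,p_\mu}\big(\overline b f''(\lambda_0)+bf''(-\lambda_0)\big)\neq0.
\]
Taylor's formula yields the normal form, with $\alpha^2=2/\mu''(\lambda_0)$.

For imaginary $\lambda$ near $\lambda_0$, the multiplier $1/\overline{\mu(\lambda)}$ is close to $\mu_0$, so it equals $\mu(\lambda)$. Hence $\mu(\lambda_0+it)=\mu_0\exp(ic\,\psi(t)^2)$, where $c\neq0$ is real and $\psi(t)=t+O(t^2)$ is holomorphic and real for real $t$. So $|\mu|=1$ exactly when $\psi(t)$ is real or imaginary, which gives the axis and the arc. By \eqref{eqn:double}, the other two multipliers produce no spectrum off the axis near $\lambda_0$.
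\end{proof}

\begin{theorem}[Spectrum away from the imaginary axis for higher-order equations]\label{thm:bifur+}
Assume {\rm (A1)} and {\rm (A2)}, with $n$ arbitrary. If the spectrum bifurcates at $\lambda_0\in i\mathbb{R}$, then $\varPhi_n(\lambda_0)=0$.
\end{theorem}

\begin{proof}
Take points of the spectrum off the axis tending to $\lambda_0$, and a convergent subsequence of their multipliers on the circle. By \eqref{eqn:double}, a factor of \eqref{def:Phi} vanishes.
\end{proof}

For the last result, \cite{BHM} appeals to WKB approximation. We use Gershgorin's argument instead, which was applied to multipliers in \cite{BKeven} and to Hamiltonian spectra in \cite{BHS}.

\begin{theorem}[Spectrum away from the imaginary axis towards $\pm i\infty$]\label{thm:asym}
Let $n$ be odd, and let $a_1,\dots,a_n$ be continuous and $T$-periodic. For the equation
\begin{equation}\label{eqn:scalar}
\lambda v=v^{(n)}+a_1(x)v^{(n-1)}+\dots+a_n(x)v,
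\end{equation}
$\varPhi_n$ has finitely many zeros on $i\mathbb{R}$. So if \eqref{eqn:scalar} has a first-order form satisfying {\rm (A1)} and {\rm (A2)}, its spectrum bifurcates at only finitely many points.
\end{theorem}

\begin{proof}
Put $\lambda=\zeta^n$ with $|\zeta|\geq1$. The vector $(\zeta^{-k}v^{(k)})_{k=0}^{n-1}$ solves a system whose matrix is $\zeta$ times a cyclic shift, plus a term bounded uniformly in $x$ and $\zeta$. Diagonalizing the shift gives the case $s=1$ of
\[
\mathbf{w}_x=\big(\zeta\operatorname{diag}(\omega_1,\dots,\omega_n)+s\mathbf{E}(x,\zeta)\big)\mathbf{w},\qquad0\leq s\leq1.
\]
Here the $\omega_j$ are the $n$-th roots of unity, and the absolute row sums of $\mathbf{E}$ are at most some $K>0$.

Let $\mu$ be a multiplier of this system, with $\mathbf{w}(x+T)=\mu\mathbf{w}(x)$ and $\mathbf{w}\neq0$, and put $\kappa=T^{-1}\log|\mu|$. Choose $j$ and $x$ to maximize the periodic quantity $e^{-\kappa x}|w_j(x)|$. Its logarithmic derivative vanishes there, so $\kappa=\re(w_j'/w_j)$, and $w_j$ is a largest component of $\mathbf{w}$. Hence
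\begin{equation}\label{eqn:annuli}
\big|T^{-1}\log|\mu|-\re(\zeta\omega_j)\big|\leq K.
\end{equation}

The numbers $\im\omega_j$ are distinct because $n$ is odd. So if $\zeta_0\in i\mathbb{R}$ is large and $|\zeta-\zeta_0|\leq4K$, the $n$ annuli \eqref{eqn:annuli} are disjoint. Each contains one multiplier when $s=0$, and hence, by continuity, when $s=1$. These multipliers $\mu_j(\zeta)$ are simple, and so holomorphic in $\zeta$.

The harmonic function $T^{-1}\log|\mu_j(\zeta)|-\re(\zeta\omega_j)$ is bounded by $K$ on a disk of radius $4K$. Its gradient at the center $\zeta_0$ therefore has length at most $2K/4K=\frac12$. The gradient of $\re(\zeta\omega_j)$ has length $1$, so $\mu_j'(\zeta_0)\neq0$. Differentiating $p(\mu_j(\zeta),\zeta^n)=0$ now gives $p_\lambda(\mu_j,\zeta_0^n)\neq0$ for every $j$.

Every large imaginary $\lambda$ has the form $\zeta_0^n$. Thus the entire function $\varPhi_n$ has no large imaginary zeros, and so only finitely many imaginary zeros. The last assertion follows from Theorem~\ref{thm:bifur+}.
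\end{proof}

\begin{remark*}
The symmetry hypothesis in the last assertion is not written in \cite[Theorem~6]{BHM}. It is the hypothesis under which Theorem~\ref{thm:bifur+} links bifurcation to $\varPhi_n$, and we prove that assertion only in this case.
\end{remark*}

\section{Third order equations}\label{sec:3}

\subsection{The generalized KdV equation}

For $\lambda w=w_{xxx}+Q(x)w_x$ with $Q$ real and periodic, conditions (A1) and (A2) hold with the matrices of \cite{BHM},
\[
\mathbf{A}=\begin{pmatrix}0&1&0\\0&0&1\\\lambda&-Q&0\end{pmatrix},\qquad
\mathbf{B}=\begin{pmatrix}-\lambda&0&0\\0&0&-1\\0&1&0\end{pmatrix},
\]
and $\tr\mathbf{A}=0$. Theorem~\ref{thm:spec3} applies on the whole axis, including $\lambda=0$, where $\mathbf{B}$ is singular. For large imaginary $\lambda$ the multipliers lie in the disjoint annuli \eqref{eqn:annuli}. Their moduli then differ, so the trace is outside the deltoid and the multiplicity is one.

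\subsection{The generalized BBM equation}

The system for a generalized BBM wave of speed $c$ in \cite[Section~2.3]{BHM} satisfies (A1) and (A2), but it has $\tr\mathbf{A}=\lambda/c$. The product of the multipliers is now $d=e^{\lambda T/c}$. The only change in \eqref{eqn:W} is a factor $d^{-2}$ on the right, so for $\lambda\in i\mathbb{R}$
\[
e^{-2\lambda T/c}\disc_\mu p=-(-1)^r|W|^2.
\]
This recovers the normalized discriminant used there, together with its sign criterion.

\section{Fourth order equations}\label{sec:4}

We check that the polynomials in Theorem~\ref{thm:spec4} are those printed in \cite[Theorem~3]{BHM}. This is bookkeeping, and the proof above does not depend on it.

Put $s=f_1^2+f_2^2$ and $t=f_1^2-f_2^2$. The classical invariants of the quartic $p$ are $I=12-3s+f_3^2$ and $J=(72+9s)f_3-54t-2f_3^3$. The formula $27\Delta_4=4I^3-J^2$ gives
\[
\Delta_4=256-192s+48s^2-108t^2-4s^3+(288+36s)tf_3+(s^2-80s-128)f_3^2-8tf_3^3+16f_3^4,
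\]
in which $48s^2-108t^2=-60(f_1^4+f_2^4)+312f_1^2f_2^2$. Substituting $a=2+2f_1+f_3$ gives
\[
P_4=8(2f_1+f_3+2)(2f_3-12)-48f_2^2
\]
and, on collecting powers of $f_2$,
\begin{align*}
-\tfrac1{256}D_4={}&3f_2^4+f_2^2\,(4f_1^2+32f_1+28+12f_3-f_3^2)\\
&+4f_1^4+4f_1^3(2+f_3)+f_1^2(f_3-6)^2+16f_1(4-f_3^2)-4(f_3-2)(f_3+2)^2.
\end{align*}
All three agree term by term with the expressions there.

\end{document}
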